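# Optimal step-size rates for stochastic gradient Langevin dynamics without convexity or higher smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Akyildiz, Damoulas and Sabanis proved that nonconvex stochastic gradient Langevin dynamics (SGLD) with step size $\lambda$ has uniform-in-time error $O(\lambda^{1/2})$ in $W_1$ and $O(\lambda^{1/4})$ in $W_2$. We prove the optimal rate $O(\lambda)$ in both distances, under weaker assumptions. Earlier first-order bounds require strong convexity or control of third derivatives of the potential, and at least four moments of the gradient noise. We need only a Lipschitz gradient, a log-Sobolev inequality and three moments. With $q\ge2$ moments, the $W_2$ error is $O(\lambda^{\min\{1,(q-1)/2\}})$, and this exponent is optimal for every $q$. With exact gradients, the dependence $\sqrt d$ on the dimension is also optimal.

## 1. Introduction

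Let $U:\mathbb R^d\to\mathbb R$, $\beta>0$ and $\pi\propto e^{-\beta U}$. SGLD is the recursion
$$
\theta_{n+1}=\theta_n-\lambda H(\theta_n,X_{n+1})+\sqrt{2\lambda/\beta}\,\xi_{n+1}. \tag{1.1}
$$
Here $H$ is measurable, the $X_n$ are i.i.d. copies of a random element $X$, and the $\xi_n$ are i.i.d. standard Gaussian vectors. The two sequences and $\theta_0$ are independent. We write $\mu_n$ for the law of $\theta_n$, and $\|Z\|_p=(\mathbb E|Z|^p)^{1/p}$.

Zhang, Akyildiz, Damoulas and Sabanis [ZADS] assume that $\mathbb EH(\theta,X)=\nabla U(\theta)$, that $\theta_0\in L^4$, and that
$$
\begin{aligned}
|H(\theta,x)-H(\theta',x)|&\le L_1\eta(x)|\theta-\theta'|,\\
|H(\theta,x)-H(\theta,x')|&\le L_2(\eta(x)+\eta(x'))(1+|\theta|)|x-x'|,
\end{aligned}\tag{1.2}
$$
where $\eta\ge1$ and $(1+|X|)\eta(X)\in L^4$. They also assume a samplewise dissipativity condition which, on taking expectations, gives
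$$
\langle\nabla U(\theta),\theta\rangle\ge a_0|\theta|^2-b_0,\qquad a_0>0. \tag{1.3}
$$
Their main theorem [ZADS, Theorem 2.4] bounds $W_1(\mu_n,\pi)$ by an exponentially decaying term plus $O(\lambda^{1/2})$, for all $\lambda$ up to an explicit $\lambda_{\max}$. Their corollaries give $O(\lambda^{1/4})$ for $W_2$ and for the discretization term in the excess risk.

### Best previous results

First-order bounds have since been proved under additional hypotheses.

* Li and Wang [LW] obtain $O(\lambda^2)$ in relative entropy and $O(\lambda)$ in Wasserstein distance for nonconvex $U$. They require every $H(\cdot,x)$ and its Jacobian to be Lipschitz uniformly in $x$. They also require uniformly bounded gradient noise, and an initial density bounded above and below by multiples of $\pi$. For exact gradients and Lipschitz Hessian, see the earlier work [MFWB].
* Zhou and Chen [ZC] obtain stationary error $O(\lambda)$ in $W_1$ and $W_2$ for a tamed version of nonconvex SGLD with a superlinear confining term. They require $\nabla U\in C^2$ and more than four noise moments.
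* Pedrotti and Whalley [PeW] remove the higher smoothness for *strongly convex* $U$ and exact gradients. Their $W_2$ bias is of order $\lambda\sqrt d$.
* Paulin and Whalley [PaW] extend this to SGLD, still for strongly convex $U$. They obtain $O(\lambda)$ with four noise moments and $O(\lambda^{1/2})$ with two. They also show that a variance bound alone does not give first order. Xiong and Rao [XR] treat biased sub-Gaussian noise in the strongly convex case.

None of these results covers the setting of [ZADS]. With only a Lipschitz gradient and a log-Sobolev inequality, the standard bound is of order $\sqrt{\lambda d}$ in $W_2$ and $\lambda d$ in relative entropy, even for exact gradients [VW].

## 2. Results

We make three assumptions.

**(A1)** $\nabla U$ is $L$-Lipschitz.

**(A2)** For some $\alpha\in(0,L]$ and all smooth $f$, $\ \operatorname{Ent}_\pi(f^2)\le\frac{2}{\alpha\beta}\int|\nabla f|^2d\pi$.

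**(A3)** There are $q\ge2$, $\delta_0\ge0$ and a $\rho_0$-Lipschitz function $S_0\ge0$ such that, for all $\theta$,
$$
|\mathbb EH(\theta,X)-\nabla U(\theta)|\le\delta_0,\qquad \|H(\theta,X)-\mathbb EH(\theta,X)\|_q\le S_0(\theta).
$$

No continuity of $H$ is assumed, and the noise may grow linearly in $\theta$. Define the dimensionless quantities
$$
\kappa=\frac L\alpha,\quad h=\lambda L,\quad \rho=\frac{\rho_0}{L},\quad \sigma=\sqrt{\frac\beta L}\,\|S_0\|_{L^4(\pi)},\quad \delta=\sqrt{\frac\beta L}\,\delta_0,
$$
and
$$
\mathsf W_n=\sqrt{\beta L}\;W_2(\mu_n,\pi),\qquad
\mathcal E=h^2(d+\sigma^4)+\delta^2+h^{q-1}\sigma^q\,\mathbf 1_{\{q<3\}}.
$$

**Theorem 1.** *There are absolute constants $c\in(0,1]$ and $C$ with the following property. Assume (A1)–(A3), $\theta_0\in L^2$ and $h\le c/(\kappa+\kappa^2\rho^2)$. Then, for all $n\ge0$,*
$$
\mathsf W_n^2\le C\kappa\,e^{-nh/(4\kappa)}\,\mathsf W_0^2+C\kappa^2\mathcal E. \tag{2.1}
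$$
*If moreover $q\ge4$ and $nh\ge1$, then*
$$
\mathrm{KL}(\mu_n|\pi)\le C\Big(\kappa+\log\frac1h\Big)\Big(\kappa^{-1}e^{-nh/(4\kappa)}\,\mathsf W_0^2+\mathcal E\Big). \tag{2.2}
$$

The following corollary improves the main theorem of [ZADS] on its whole range of step sizes.

**Corollary 2.** *Assume (A1) and (1.3). Assume also that $\mathbb EH(\theta,X)=\nabla U(\theta)$ and $\|H(\theta,X)\|_3\le A_1|\theta|+A_0$ for all $\theta$. For every $\beta>0$ there are $c_*,C_*>0$, independent of $\lambda$, $n$ and $\theta_0$, such that*
$$
W_1(\mu_n,\pi)\le W_2(\mu_n,\pi)\le C_*e^{-c_*\lambda n}(1+\|\theta_0\|_2)+C_*\lambda \tag{2.3}
$$
*for all $n\ge0$ and $0<\lambda\le a_0/(2A_1^2)$. In particular, (2.3) holds under the assumptions of [ZADS] for all $0<\lambda\le\lambda_{\max}$.*

These rates are sharp.

**Proposition 3.** *Let $U(\theta)=|\theta|^2/2$, $\beta=1$ and $H(\theta,x)=\theta+x$, so that $h=\lambda$ and $\kappa=1$. Let $\mu_\infty$ be the invariant law of (1.1).*

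*(a) If $X\sim N(0,v\,e_1e_1^{\mathsf T})$, $h\le1$ and $hv\le1$, then $W_1(\mu_\infty,\pi)\ge c\,h(\sqrt d+v)$ for an absolute constant $c>0$.*

*(b) Let $d=1$ and $2<p<3$. Let $X$ be symmetric, with $\mathbb P(|X|>u)=u^{-p}$ for $u\ge1$. Then, for all small $h$,*
$$
W_2(\mu_\infty,\pi)\ge c\,h^{(p-1)/2}\big(\log\tfrac1h\big)^{-(p-2)/4}.
$$

### What is new

1. **First order without convexity or higher smoothness.** In the setting of [ZADS], accuracy $\varepsilon$ takes $O(\varepsilon^{-1}\log\varepsilon^{-1})$ steps. Their bounds are $\tilde O(\varepsilon^{-2})$ for $W_1$ and $\tilde O(\varepsilon^{-4})$ for $W_2$. Moreover, (A1) and $\int|\nabla U|^2d\pi\le Ld/\beta$ give
$$|\mu_n(U)-\pi(U)|\le\sqrt{Ld/\beta}\;W_2(\mu_n,\pi)+\tfrac L2W_2^2(\mu_n,\pi),$$
so the term $\lambda^{1/4}$ in their excess-risk bound also becomes $\lambda$.

2. **The exact moment threshold.** For unbiased noise with $q$ moments, the best possible $W_2$ exponent is $\min\{1,(q-1)/2\}$. Optimality follows from Proposition 3(a) when $q\ge3$, and from Proposition 3(b) with $p\downarrow q$ when $q<3$. Thus three moments suffice for first order, and fewer do not. To our knowledge this is new even for strongly convex $U$.

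3. **Dimension dependence.** For unbiased noise and $q\ge3$, the bias $\limsup_n\mathsf W_n$ is $O(\kappa h(\sqrt d+\sigma^2))$. By Proposition 3(a), this is sharp in $h$, $d$ and $\sigma$. With exact gradients, (2.2) gives $\mathrm{KL}\le\varepsilon^2$ after $\tilde O(\kappa^2+\kappa^{3/2}\sqrt d/\varepsilon)$ steps. Under the same assumptions on $\pi$, [VW] gives $\tilde O(\kappa^2d/\varepsilon^2)$.

We do not claim that the dependence on $\kappa$ is optimal. For strongly convex $U$ it is better in [PeW, PaW], and [PaW] needs its fourth moment only on $\pi$-average. Under (1.3) alone, $\kappa$ can be very large, as are the constants in [ZADS]. The logarithm in (2.2) is absent from [LW], under their stronger hypotheses.

### Method

We track the relative entropy of the law after smoothing it by the Langevin semigroup for a time $\tau$. At this resolution, a centred jump smaller than $\sqrt\tau$ is felt only through its variance. Larger jumps and the discretization error are stored in an auxiliary process, where they partly cancel. They are then released slowly as a drift. A dyadic sum over smoothing times gives the $W_2$ bound with no logarithmic loss.

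Several ingredients have precedents.

* Absorbing gradient noise into Gaussian noise is the theme of [DNR, PaW].
* Cancellation among local discretization errors is the key to [PeW], where it is proved at stationarity. We obtain it away from stationarity by the forward–backward martingale method of [LZ, FPS].
* Releasing a displacement as a drift comes from [ATW]; see also [AC].
* Combining hypercontractivity with the Hopf–Cole transform follows [BoGL].
* Proposition 3(b) is a relative of the spiked-noise example in [PaW].

## 3. Reductions and standard tools

In Sections 3–5, $C$ denotes an absolute constant that may change from line to line. Matrix norms are operator norms, and
$$\gamma=\frac1{4\kappa}\le\frac14 .$$

**Scaling.** Put $x=\sqrt{\beta L}\,\theta$, $V(x)=\beta U(\theta)$ and $t_k=kh$. We keep the names $\mu_n,\pi$ for the rescaled laws, so that $\mathsf W_n=W_2(\mu_n,\pi)$. Now $\nabla V$ is 1-Lipschitz and $\operatorname{Ent}_\pi(f^2)\le2\kappa\int|\nabla f|^2d\pi$. With a standard Brownian motion $B$, the chain becomes
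$$
x_{k+1}=x_k-hG(x_k)-h\zeta_k+\sqrt2\,(B_{t_{k+1}}-B_{t_k}),\qquad \zeta_k=\zeta(x_k,X_{k+1}). \tag{3.1}
$$
Here $|G-\nabla V|\le\delta$, $\mathbb E\zeta(x,X)=0$ and $\|\zeta(x,X)\|_q\le S(x)$. The function $S$ is $\rho$-Lipschitz, and $\|S\|_{L^4(\pi)}=\sigma$.

By decreasing $q$, we may assume that $q\in[2,3]$ or $q=4$. This does not change $\mathcal E$.

**Smoothness.** We may assume that $V$ is smooth, with bounded derivatives of every order at least two. To see this, let $V_\varepsilon$ be the convolution of $V$ with a smooth even probability density supported in the ball of radius $\varepsilon$. Then $V_\varepsilon$ has the required regularity, and
$$\|\nabla^2V_\varepsilon\|\le1,\qquad|\nabla V_\varepsilon-\nabla V|\le\varepsilon,\qquad|V_\varepsilon-V|\le\varepsilon^2/2 .$$
By the Holley–Stroock perturbation lemma, the *same chain* satisfies our hypotheses for the target $\pi_\varepsilon\propto e^{-V_\varepsilon}$. The new parameters are $\kappa e^{\varepsilon^2}$, $\delta+\varepsilon$ and $\sigma_\varepsilon\to\sigma$. Since $|\log(d\pi_\varepsilon/d\pi)|\le\varepsilon^2$, both (2.1) and (2.2) pass to the limit $\varepsilon\to0$, after halving $c$.

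**Tools.** Let $P_t$ be the semigroup of $dZ=-\nabla V(Z)\,dt+\sqrt2\,dB$, with generator $\mathcal L=\Delta-\nabla V\cdot\nabla$. It preserves $C_b^\infty$, with bounds locally uniform in $t$. We use the following known facts.

**(F1)** *Gradient bound* [BGL]. $\ |\nabla P_tg|\le e^tP_t|\nabla g|$.

**(F2)** *Wang's Harnack inequality* [Wa; BGL, §5.6]. For bounded $f\ge0$ and $0<t\le1$,
$$(P_tf(y))^{4/3}\le P_t(f^{4/3})(x)\,e^{C|x-y|^2/t}.$$

**(F3)** *Bismut's formula* [EL]. For $f\in C_b^\infty(\mathbb R^d;\mathbb R^d)$ and a unit vector $v$,
$$\partial_vP_tf(y)=\mathbb E\Big[f(Z_t^y)\,\frac1{\sqrt2\,t}\int_0^t\partial_vZ_r^y\cdot dB_r\Big].$$
Since $|\partial_vZ^y_r|\le e^r$, the Hölder and Burkholder inequalities give, for $0<t\le1$,
$$\|\nabla P_tf(y)\|\le Ct^{-1/2}\big(P_t|f|^{3/2}(y)\big)^{2/3}.$$

**(F4)** *Consequences of the log-Sobolev inequality* [BGL, OV]. For $r=1+e^{2t/\kappa}$ we have $\|P_tf\|_{L^r(\pi)}\le\|f\|_{L^2(\pi)}$. Also $W_2^2(\nu,\pi)\le2\kappa\,\mathrm{KL}(\nu|\pi)$.

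**(F5)** $W_2^2(\nu,\nu P_s)\le s\,\mathrm{KL}(\nu|\pi)$. This follows by Cauchy–Schwarz from the energy identity of [AGS, Ch. 11]. That identity says that the squared $W_2$-speed of $t\mapsto\nu P_t$ has integral $\mathrm{KL}(\nu|\pi)-\mathrm{KL}(\nu P_s|\pi)$ over $[0,s]$.

**(F6)** *Donsker–Varadhan formula.* $\ \mathrm{KL}(\nu|\mu)=\sup_g\{\nu(g)-\log\mu(e^g)\}$, the supremum being over bounded measurable $g$. On $\mathbb R^d$ it suffices to take $g\in C_b^\infty$.

**(F7)** *Föllmer's entropy bound* [Le, Proposition 1]. Let $Z_t=Z_0+\int_0^tb_r\,dr+\sqrt2B_t$ with $b$ progressively measurable. Then the relative entropy of the path law of $Z$ on $[0,\ell]$, with respect to that of $Z_0+\sqrt2B$, is at most $\frac14\mathbb E\int_0^\ell|b_r|^2dr$.

## 4. Three lemmas

The first lemma bounds the Hessian of the semigroup without using third derivatives of $V$.

**Lemma 4.** *If $g\in C_b^\infty$, $0<\tau\le1$ and $|x-y|\le6\sqrt\tau$, then*
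$$\|\nabla^2P_\tau g(y)\|^2\le\frac C\tau\,P_\tau|\nabla g|^2(x).$$

*Proof.* The field $f_r=\nabla P_rg$ solves $\partial_rf=\mathcal Lf-\nabla^2V f$. Hence
$$f_\tau=P_\tau\nabla g-\int_0^\tau P_r(\nabla^2V\,f_{\tau-r})\,dr .$$
By (F1) and Jensen's inequality, $P_r|\nabla^2Vf_{\tau-r}|^{3/2}\le CP_\tau|\nabla g|^{3/2}$. Applying (F3) to each term gives
$$\|\nabla^2P_\tau g(y)\|\le C\Big(\tau^{-1/2}+\int_0^\tau r^{-1/2}dr\Big)\big(P_\tau|\nabla g|^{3/2}(y)\big)^{2/3}.$$
Square this inequality and apply (F2) to $|\nabla g|^{3/2}$. ∎

The second lemma provides the cancellation among discretization errors. Integrals of a deterministic piecewise $C^1$ function against a continuous path are defined pathwise, by integration by parts. For semimartingales they agree with Itô integrals.

**Lemma 5.** *Let $f=\nabla V$, and let $Z$ be as in (F7). If $\omega:[0,\ell]\to[-1,1]$ is deterministic and piecewise $C^1$, then*
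$$\mathbb E\Big|\int_0^\ell\omega(r)\,df(Z_r)\Big|^2\le C\ell\Big(d+\mathbb E\int_0^\ell|b_r|^2dr\Big).$$

*Proof.* Call the integral $I(Z)$. First let $Z=x+\sqrt2B$ with $x$ fixed. By Itô's formula,
$$I=\sqrt2M+\int_0^\ell\omega\,\Delta f(Z_r)\,dr,\qquad M=\int_0^\ell\omega\,\nabla f(Z_r)\,dB_r .$$
In its own filtration, the reversed process $\hat B_u=B_{\ell-u}$ solves $d\hat B_u=-\hat B_u(\ell-u)^{-1}du+d\tilde B_u$, where $\tilde B$ is a Brownian motion. Itô's formula for the reversed path gives
$$-I=\sqrt2\tilde M-\sqrt2N+\int_0^\ell\omega\,\Delta f(Z_r)\,dr,$$
where
$$\tilde M=\int_0^\ell\omega(\ell-u)\nabla f(Z_{\ell-u})\,d\tilde B_u,\qquad N=\int_0^\ell\omega\,\nabla f(Z_r)\frac{B_r}r\,dr .$$
Subtracting the two identities eliminates $\Delta f$ and gives $I=(M-\tilde M+N)/\sqrt2$.

We claim that each of the three variables $\Xi=|M|/\sqrt\ell$, $|\tilde M|/\sqrt\ell$, $|N|/(2\sqrt\ell)$ satisfies $\mathbb Ee^{\Xi^2/4}\le2^{d/2}$. Note that $2^{d/2}$ is the value for the norm of a standard Gaussian vector.

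For $M$, write $Q=\omega\nabla f(Z)$, so that $\|Q\|\le1$. Add to $M$ the integral $\int_0^\ell(\mathrm{Id}-QQ^{\mathsf T})^{1/2}dB'$, where $B'$ is an independent Brownian motion. By Lévy's theorem the sum has law $N(0,\ell\,\mathrm{Id})$. Its conditional mean given $B$ is $M$, so Jensen's inequality proves the claim. The same argument applies to $\tilde M$.

For $N$, the variable $|N|/(2\sqrt\ell)$ is at most the average of $|B_r|/\sqrt r$ under the probability measure $dr/(2\sqrt{\ell r})$ on $[0,\ell]$. Jensen's inequality applies again.

Now $|I|/\sqrt{8\ell}$ is at most the convex combination of these three variables with weights $\frac14,\frac14,\frac12$. Therefore
$$\mathbb E\exp\big(|I(x+\sqrt2B)|^2/(32\ell)\big)\le2^{d/2}\qquad\text{for every }x .$$
For general $Z$, apply (F6) on path space to truncations of $|I|^2/(32\ell)$, and then apply (F7). This gives
$$\mathbb E|I(Z)|^2\le32\ell\Big(\frac d2\log2+\frac14\mathbb E\int_0^\ell|b_r|^2dr\Big).\qquad∎$$

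The third lemma is the main entropy estimate. It allows a large drift $j$, provided that $j$ is conditionally centred.

**Lemma 6.** *Let $T>0$ and $\tau(t)=\min\{1,(T-t)/2\}$. Let $Y_0\sim\pi$ and*
$$dY_t=(-\nabla V(Y_t)+u_t+j_t)\,dt+\sqrt2\,dB_t,$$
*where $u,j$ are progressively measurable and $\mathbb E\int_0^T(|u_t|^2+|j_t|^2)\,dt<\infty$. Suppose that for each $t<T$ there are a $\sigma$-field $\mathcal H_t$ and an $\mathcal H_t$-measurable vector $Y_t^\circ$ such that*
$$\mathbb E[j_t\mid\mathcal H_t]=0,\qquad|Y_t-Y_t^\circ|\le3\sqrt{\tau(t)} .$$
*Put $v_t=\mathbb E\big[|j_t|\,|Y_t-Y^\circ_t|\;\big|\;\mathcal H_t\big]$. Then*
$$\mathrm{KL}(\operatorname{Law}Y_T\,|\,\pi)\le C\int_0^Te^{-2\gamma(T-t)}\,\mathbb E\Big[|u_t|^2+\frac{v_t^2}{\tau(t)}\Big]dt .$$

*Proof.* Write $\mathsf c(t)=\mathbb E[|u_t|^2+v_t^2/\tau(t)]$. We may assume that $\mathsf c$ is integrable. Let
$$\mathsf m_t=(\operatorname{Law}Y_t)P_{\tau(t)},\qquad F(t)=\mathrm{KL}(\mathsf m_t|\pi).$$
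We show that, for $0\le a<b\le T$,
$$F(b)\le e^{-2\gamma(b-a)}F(a)+C\int_a^b\mathsf c(t)\,dt. \tag{4.1}$$
Since $F(0)=0$ and $\tau(T)=0$, iterating (4.1) over a partition of mesh at most 1 proves the lemma.

*A test function.* Fix $g\in C_b^\infty$. For $t\in[a,b]$ put
$$\varsigma(t)=b-t+\tau(b)-\tau(t),\qquad g_t=2\log P_{\varsigma(t)}e^{g/2},$$
$$\varphi_t=P_{\tau(t)}g_t,\qquad\Gamma_t=P_{\tau(t)}|\nabla g_t|^2 .$$
Since $\tau'\in\{0,-\frac12\}$, we have $\varsigma(t)\ge(b-t)/2$. Also $\partial_tg_t=-(1+\tau')(\mathcal Lg_t+\frac12|\nabla g_t|^2)$. Therefore
$$(\partial_t+\mathcal L)\varphi_t=P_{\tau(t)}\big[(1+\tau')\mathcal Lg_t+\partial_tg_t\big]=-\frac{1+\tau'}2\,\Gamma_t\le-\frac14\Gamma_t .$$
The function $\varphi_t$ has bounded spatial derivatives. It is piecewise $C^1$ in $t$, with time derivative of at most linear growth. Itô's formula thus gives
$$\mathsf m_b(g)-\mathsf m_a(g_a)\le\int_a^b\mathbb E\Big[-\frac14\Gamma_t(Y_t)+(u_t+j_t)\cdot\nabla\varphi_t(Y_t)\Big]dt. \tag{4.2}$$

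*The drift $u$.* By (F1), $|\nabla\varphi_t|^2\le e^2\Gamma_t$. Hence
$$\mathbb E[u_t\cdot\nabla\varphi_t(Y_t)]\le\tfrac18\mathbb E\Gamma_t(Y_t)+C\,\mathbb E|u_t|^2 .$$

*The drift $j$.* Let $\Sigma_t$ be the supremum of $\|\nabla^2\varphi_t\|$ over the closed ball of radius $3\sqrt{\tau(t)}$ about $Y_t^\circ$. It is $\mathcal H_t$-measurable. Every point of this ball is within $6\sqrt{\tau(t)}$ of $Y_t$, so Lemma 4 gives
$$\Sigma_t^2\le C\,\Gamma_t(Y_t)/\tau(t).$$
Since $\mathbb E[j_t\cdot\nabla\varphi_t(Y_t^\circ)]=0$,
$$\mathbb E[j_t\cdot\nabla\varphi_t(Y_t)]\le\mathbb E\big[|j_t|\,|Y_t-Y_t^\circ|\,\Sigma_t\big]=\mathbb E[v_t\Sigma_t]\le\tfrac18\mathbb E\Gamma_t(Y_t)+C\,\frac{\mathbb Ev_t^2}{\tau(t)} .$$
So the right side of (4.2) is at most $C\int_a^b\mathsf c(t)\,dt$.

*Contraction.* Let $p=(1+e^{2\varsigma(a)/\kappa})/2$. Then $p\ge e^{\varsigma(a)/\kappa}\ge e^{2\gamma(b-a)}$. Applying (F6) to $pg_a$, and then (F4), we get
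$$\mathsf m_a(g_a)\le\frac{F(a)}p+2\log\|P_{\varsigma(a)}e^{g/2}\|_{L^{2p}(\pi)}\le e^{-2\gamma(b-a)}F(a)+\log\pi(e^g).$$
Insert this in (4.2) and take the supremum over $g$. By (F6), this gives (4.1). ∎

## 5. Proof of Theorem 1

Each $x_k$ is in $L^2$, because $G$ and $S$ grow at most linearly. Choose $y_0\sim\pi$ with $\mathbb E|x_0-y_0|^2=\mathsf W_0^2$, such that $(x_0,y_0)$ is independent of $B$ and of the $X_i$. Fix $n\ge1$ and define
$$
\nu_n=\operatorname{Law}\big(x_n-(1-t_n)_+(x_0-y_0)\big),
$$
$$
\mathcal E_n=\mathcal E+(h^2+h\rho^2)\max_{0\le k<n}e^{-\gamma(t_n-t_k)}\mathsf W_k^2 .
$$
Thus $W_2(\mu_n,\nu_n)\le e^{-t_n}\mathsf W_0$, and $\nu_n=\mu_n$ when $t_n\ge1$.

**Proposition 7.** *Let $h\le1$. For $0<s\le1$,*
$$\mathrm{KL}(\nu_nP_s|\pi)\le Ce^{-\gamma t_n}\mathsf W_0^2+C(\kappa+s^{-1/2})\,\mathcal E_n. \tag{5.1}$$
*If $q=4$, then also*
$$\mathrm{KL}(\nu_n|\pi)\le Ce^{-\gamma t_n}\mathsf W_0^2+C\big(\kappa+\log\tfrac1h\big)\mathcal E_n. \tag{5.2}$$

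*Proof.* Fix $s\in[0,1]$ and set
$$T=t_n+s,\qquad\tau(t)=\min\{1,(T-t)/2\},\qquad\tau_k=\tau(t_k),\qquad w(t)=e^{\gamma(T-t)} .$$
Throughout the proof, $0\le k<n$. We have $\tau_k\ge h/2$, and $\tau(t)\ge\tau_k/2$ on $[t_k,t_k+h/2]$. Over one step, $w$ changes by a bounded factor. Put $\iota=\frac12$ if $q\in[2,3]$, and $\iota=0$ if $q=4$.

For stochastic calculus we use the filtration generated by $x_0$, $y_0$, all the $X_i$, and $(B_r)_{r\le t}$. Separately, let $\mathcal G_k$ be generated by $x_0,y_0,X_1,\dots,X_k$ and the *whole* path of $B$. Write $\mathbb E_k=\mathbb E[\,\cdot\mid\mathcal G_k]$. On functions of $(x_k,X_{k+1})$, the operator $\mathbb E_k$ simply integrates out $X_{k+1}$.

**Step 1: small and large jumps.** Let $z_k=\sqrt h\,S(x_k)$ and
$$
\tilde J_k=-h\zeta_k\,\mathbf 1_{\{z_k\le1,\ h|\zeta_k|\le\sqrt{\tau_k}\}},\qquad J_k=\tilde J_k-\mathbb E_k\tilde J_k,\qquad K_k=-h\zeta_k-J_k .
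$$
Both $J_k$ and $K_k$ are functions of $(x_k,X_{k+1})$. They satisfy $\mathbb E_kJ_k=\mathbb E_kK_k=0$ and $|J_k|\le2\sqrt{\tau_k}$. Centring does not increase second moments, so both $\mathbb E_k|J_k|^2$ and $\mathbb E_k|K_k|^2$ are at most $h^2\mathbb E_k|\zeta_k|^2$. Using the $q$-th moment on the event $\{h|\zeta_k|>\sqrt{\tau_k}\}$, we get more precisely
$$
\mathbb E_k|J_k|^2\le hz_k^2\mathbf 1_{\{z_k\le1\}},\qquad
\mathbb E_k|K_k|^2\le hz_k^2\mathbf 1_{\{z_k>1\}}+h\Big(\frac h{\tau_k}\Big)^{q/2-1}z_k^q\,\mathbf 1_{\{z_k\le1\}}. \tag{5.3}
$$

We now bound the expectations of these quantities. For a Lipschitz map $f$,
$$\|f\|_{L^2(\mu_k)}\le\|f\|_{L^2(\pi)}+\operatorname{Lip}(f)\,\mathsf W_k. \tag{5.4}$$
By the definition of $\mathcal E_n$, we have $(h^2+h\rho^2)\mathsf W_k^2\le\mathcal E_nw(t_k)$. Apply (5.4) to $\nabla V$ and to $S$, using $\pi(|\nabla V|^2)=\pi(\Delta V)\le d$ and $\sigma^2\le d+\sigma^4$. This gives
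$$h^2\big(d+\mathbb E|G(x_k)|^2+\mathbb E|\zeta_k|^2\big)\le C\mathcal E_nw(t_k). \tag{5.5}$$

For $p\in[2,4]$, the function $z\mapsto\min\{z^{p/2},z\}$ is 2-Lipschitz on $[0,\infty)$. So (5.4) also gives
$$\mathbb E\min\{z_k^p,z_k^2\}\le2h^{p/2}\sigma^p+8h\rho^2\mathsf W_k^2 .$$
Taking $p=4$ and $p=q$, and using (5.3), we obtain
$$
\mathbb E\big[z_k^4\mathbf 1_{\{z_k\le1\}}\big]\le C\mathcal E_nw(t_k),\qquad
\mathbb E|K_k|^2\le Ch\,\tau_k^{-\iota}\,\mathcal E_nw(t_k). \tag{5.6}
$$
For $q\le3$ we used $\tau_k^{1-q/2}\le\tau_k^{-1/2}$ and $h^{q-1}\sigma^q\le\mathcal E$. For $q=4$ we used $h/\tau_k\le2$.

**Step 2: the auxiliary process.** For $t\in[t_k,t_{k+1}]$ define
$$
\begin{aligned}
x_t^\circ&=x_k-(t-t_k)G(x_k)+\sqrt2\,(B_t-B_{t_k}),\\
\hat x_t&=x^\circ_t+\min\Big\{1,\frac{2(t-t_k)}h\Big\}J_k+\mathbf 1_{\{t\ge t_k+h/2\}}K_k-(1-t)_+(x_0-y_0).
\end{aligned}
$$
The predictor $x^\circ$ is restarted at each step. The process $\hat x$ is continuous at the grid points, by (3.1). On $[t_n,T]$, continue $\hat x$ as the Langevin diffusion driven by $B$. Then $\hat x_0=y_0\sim\pi$ and $\hat x_T\sim\nu_nP_s$.

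For $t\in[t_k,t_{k+1})$ put
$$D_t=\nabla V(x_t^\circ)-\nabla V(x_k),\qquad j_t=\frac2hJ_k\mathbf 1_{\{t<t_k+h/2\}},$$
$$R_t=\nabla V(\hat x_t)-\nabla V(x_t^\circ)+\nabla V(x_k)-G(x_k)+(x_0-y_0)\mathbf 1_{\{t<1\}} .$$
Set $D=j=R=0$ on $[t_n,T]$. The process $\hat x$ jumps by $K_k$ at time $t_k+h/2$. Between jumps it satisfies
$$d\hat x_t=(-\nabla V(\hat x_t)+D_t+R_t+j_t)\,dt+\sqrt2\,dB_t .$$
Moreover, on step $k$,
$$|R_t|\le|J_k|+|K_k|+\delta+2|x_0-y_0|\mathbf 1_{\{t<1\}}. \tag{5.7}$$

We store $D$ and the jumps $K_k$ in a process $m$ that decays at rate $2/\tau$. For $a\le t<T$, let $\Phi(a,t)=\exp(-\int_a^t2\,dr/\tau(r))$, and define
$$
m_t=m_t^D+m_t^K,\qquad m_t^D=\int_0^t\Phi(a,t)D_a\,da,\qquad m_t^K=\sum_{k:\ t_k+h/2\le t}\Phi(t_k+h/2,t)K_k .
$$
Before time $T-2$ we have $2/\tau=2$, and after it $2/\tau=-4\tau'/\tau$. Hence
$$\Phi(a,t)\le e^4e^{-2(t-a)}\big(\tau(t)/\tau(a)\big)^4 .$$
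In particular, $m_t\to0$ as $t\uparrow T$, and we set $m_T=0$. Two further consequences are
$$\Phi(t-\ell,t)\le Ce^{-\ell}\min\{1,(\tau(t)/\ell)^4\}, \tag{5.8}$$
$$\int_a^T\frac{\Phi(a,t)^2}{w(t)^2\tau(t)^2}\,dt\le\frac{C}{w(a)^2\tau(a)^2}\int_a^Te^{-3(t-a)}dt\le\frac C{w(a)^2\tau(a)}. \tag{5.9}$$
For (5.8) we used that $\tau(t-\ell)$ is at least both $\tau(t)$ and $\min\{1,\ell/2\}$.

Let $Y=\hat x-m$. This process is continuous, with $Y_0\sim\pi$ and $Y_T\sim\nu_nP_s$. It satisfies the equation of Lemma 6 with
$$u_t=R_t+\frac{2m_t}{\tau(t)}+\nabla V(Y_t)-\nabla V(\hat x_t),\qquad|u_t|\le|R_t|+\frac{3|m_t|}{\tau(t)} .$$
Square integrability of $u$ follows from Steps 3 and 4 below.

We check the remaining hypothesis of Lemma 6. For $t\in[t_k,t_k+h/2)$, take $\mathcal H_t=\mathcal G_k$ and
$$Y_t^\circ=x_t^\circ-(1-t)_+(x_0-y_0)-m_t .$$
At these times $m_t$ involves only $K_0,\dots,K_{k-1}$ and $(D_a)_{a\le t}$, all of which are $\mathcal G_k$-measurable. So $Y^\circ_t$ is $\mathcal G_k$-measurable. Furthermore,
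$$|Y_t-Y_t^\circ|\le|J_k|\le2\sqrt{\tau_k}\le3\sqrt{\tau(t)},\qquad v_t\le\frac2h\,\mathbb E_k|J_k|^2\le2z_k^2\mathbf 1_{\{z_k\le1\}} .$$
At all other times $j_t=0$. There we take $Y_t^\circ=Y_t$ and $\mathcal H_t=\sigma(Y_t)$, so that $v_t=0$. Lemma 6 now gives
$$
\mathrm{KL}(\nu_nP_s|\pi)\le C\int_0^T\frac1{w(t)^2}\,\mathbb E\Big[|R_t|^2+\frac{v_t^2}{\tau(t)}+\frac{|m_t^K|^2}{\tau(t)^2}+\frac{|m_t^D|^2}{\tau(t)^2}\Big]dt. \tag{5.10}
$$

**Step 3: the first three terms of (5.10).** Put
$$\Lambda=\sum_{k<n}\frac h{w(t_k)\,\tau_k^{1+\iota}} .$$
By (5.7) and (5.5), the $R$ term is at most $C\mathcal E_n\Lambda+Ce^{-\gamma t_n}\mathsf W_0^2$. By (5.6), the $v$ term is at most $C\mathcal E_n\Lambda$.

The $K_k$ are martingale differences for $(\mathcal G_k)$, so they are orthogonal in $L^2$. By (5.9) and (5.6), the $m^K$ term is at most
$$C\sum_{k<n}\frac{\mathbb E|K_k|^2}{w(t_k)^2\,\tau_k}\le C\mathcal E_n\Lambda .$$

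**Step 4: the discretization term.** We first show that, for $0\le a<t\le t_n$ and $\ell=t-a$,
$$\mathbb E\Big|\int_a^tD_r\,dr\Big|^2\le C\mathcal E_n\,w(a)\,(1+\ell)\min\{\ell,\ell^2/h\}. \tag{5.11}$$

On step $k$, let $\bar x_r=x_r^\circ-(r-t_k)\zeta_k$. This is the usual continuous interpolation of (3.1), and its drift is $-G(x_k)-\zeta_k$. Write $\underline r=h\lfloor r/h\rfloor$ and $\bar D_r=\nabla V(\bar x_r)-\nabla V(\bar x_{\underline r})$.

On step $k$ we have $|D_r-\bar D_r|\le h|\zeta_k|$. By (5.5),
$$\mathbb E\Big|\int_a^t(D_r-\bar D_r)\,dr\Big|^2\le C\ell^2\mathcal E_nw(a).$$
This is within the bound (5.11), since $h\le1$.

Next, by Fubini's theorem,
$$\int_a^t\bar D_r\,dr=\int_{\underline a}^t\omega(r)\,d\big[\nabla V(\bar x_r)\big],\qquad\omega(r)=\operatorname{Leb}\{u\in[a,t]:\underline u\le r\le u\} .$$
The function $\omega$ is piecewise linear, with $0\le\omega\le\min\{h,\ell\}$. Also $t-\underline a\le\ell+h$. Lemma 5 and (5.5) therefore give
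$$\mathbb E\Big|\int_a^t\bar D_r\,dr\Big|^2\le C\min\{h,\ell\}^2(\ell+h)(1+\ell)\,h^{-2}\mathcal E_nw(a).$$
Since $\min\{h,\ell\}(\ell+h)\le2h\ell$, this proves (5.11).

Now fix $t\le t_n$ with $t<T$. Let $\mathsf p_t$ be the probability measure on $[0,t]$ with distribution function $\Phi(\cdot,t)$. By Fubini's theorem,
$$m_t^D=\int\Big(\int_a^tD_r\,dr\Big)\mathsf p_t(da).$$
For $p\in\{1,2\}$, the derivative of $\ell^p(1+\ell)e^{\gamma\ell}$ is at most $C\ell^{p-1}e^\ell$. Also $\mathsf p_t(t-a\ge\ell)=\Phi(t-\ell,t)$ for $0\le\ell\le t$. So (5.8) gives
$$\int(t-a)^p(1+t-a)e^{\gamma(t-a)}\,\mathsf p_t(da)\le C\int_0^\infty\ell^{p-1}\min\{1,(\tau(t)/\ell)^4\}\,d\ell\le C\tau(t)^p .$$
Combining this with Jensen's inequality, (5.11) and $w(a)=w(t)e^{\gamma(t-a)}$, we get
$$\mathbb E|m_t^D|^2\le C\mathcal E_n\,w(t)\min\{\tau(t),\tau(t)^2/h\}. \tag{5.12}$$

On step $k$ we have $\tau_k\le\tau(t)+h/2$, so $\min\{1/\tau(t),1/h\}\le2/\tau_k$. Hence the interval $[0,t_n]$ contributes at most $C\mathcal E_n\Lambda$ to the $m^D$ term of (5.10).

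If $s>0$, then $m^D_t=\Phi(t_n,t)m^D_{t_n}$ on $[t_n,T)$. By (5.9) and (5.12), this interval contributes at most $C\mathcal E_n$.

**Step 5: summation.** We have shown that
$$\mathrm{KL}(\nu_nP_s|\pi)\le Ce^{-\gamma t_n}\mathsf W_0^2+C(1+\Lambda)\mathcal E_n .$$
Writing $i=n-k$,
$$\Lambda\le\sum_{i\ge1}he^{-\gamma ih}+\sum_{1\le i\le2/h}h\Big(\frac2{ih+s}\Big)^{1+\iota}.$$
The first sum is at most $1/\gamma=4\kappa$. If $0<s\le1$, the second sum is at most $Cs^{-1/2}$. If $s=0$ and $\iota=0$, it is at most $C(1+\log\frac1h)$. This proves (5.1) and (5.2). ∎

**End of the proof of Theorem 1.** As $s\to0$, $\nu_nP_s\to\nu_n$ in $W_2$. By the triangle inequality, (F5) and (F4),
$$
\begin{aligned}
W_2(\nu_n,\pi)&\le\sum_{i\ge1}W_2(\nu_nP_{2^{-i}},\nu_nP_{2^{1-i}})+W_2(\nu_nP_1,\pi)\\
&\le\sum_{i\ge1}\sqrt{2^{-i}\,\mathrm{KL}(\nu_nP_{2^{-i}}|\pi)}+\sqrt{2\kappa\,\mathrm{KL}(\nu_nP_1|\pi)} .
\end{aligned}
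$$
Insert (5.1). The singular term $s^{-1/2}$ produces the convergent series $\sum_i2^{-i/4}$. Recalling that $W_2(\mu_n,\nu_n)\le e^{-t_n}\mathsf W_0$, we find an absolute constant $C_1\ge1$ such that
$$
\mathsf W_n^2\le\mathsf B_n+C_1\kappa^2(h^2+h\rho^2)\max_{k<n}e^{-\gamma(t_n-t_k)}\mathsf W_k^2,
$$
where $\mathsf B_n=C_1\big(\kappa e^{-\gamma t_n}\mathsf W_0^2+\kappa^2\mathcal E\big)$.

Take $c=1/(4C_1)$. The step-size condition then gives $C_1\kappa^2(h^2+h\rho^2)\le\frac12$. We have $\mathsf W_0^2\le\mathsf B_0$, and $e^{-\gamma(t_n-t_k)}\mathsf B_k\le\mathsf B_n$ for $k<n$. By induction, $\mathsf W_n^2\le2\mathsf B_n$ for all $n$. This is (2.1).

It follows in turn that $\mathcal E_n\le2\mathcal E+\kappa^{-1}e^{-\gamma t_n}\mathsf W_0^2$. Since $\nu_n=\mu_n$ for $t_n\ge1$, (5.2) gives (2.2). ∎

## 6. Proof of Corollary 2

In this section, constants may depend on $U,\beta,d,A_0,A_1$. Assumption (A3) holds with $q=3$, $\delta_0=0$ and $S_0(\theta)=2(A_1|\theta|+A_0)$.

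**The log-Sobolev inequality.** We use the criterion of Cattiaux, Guillin and Wu [CGW, Theorem 1.2]. It states that the probability measure proportional to $e^{-\tilde V}$, with $\tilde V$ smooth, satisfies a log-Sobolev inequality under two conditions. First, $\nabla^2\tilde V$ is bounded below. Second, some smooth $\Psi\ge1$ satisfies
$$\Delta\Psi-\nabla\tilde V\cdot\nabla\Psi\le(C'-c'|\theta|^2)\Psi\qquad\text{with }c'>0 .$$

Let $\tilde V$ be a mollification of $\beta U$, as in Section 3. Its Hessian is bounded, and (1.3) gives $\nabla\tilde V\cdot\theta\ge\beta a_0|\theta|^2/2-C''$. The function $\Psi=\exp(\beta a_0|\theta|^2/8)$ then satisfies the second condition, with $c'=\beta^2a_0^2/16$. Since $\tilde V-\beta U$ is bounded, the Holley–Stroock lemma yields (A2).

**Small step sizes.** Theorem 1 now gives (2.3) for all $\lambda\le\lambda_*$, for some $\lambda_*>0$.

**The remaining step sizes.** Let $\lambda_*<\lambda\le a_0/(2A_1^2)$. The hypotheses force $a_0\le A_1$, so $a_0\lambda\le\frac12$. Expanding the square in (1.1) gives
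$$\mathbb E|\theta_{n+1}|^2\le(1-2a_0\lambda+2A_1^2\lambda^2)\,\mathbb E|\theta_n|^2+C_*\lambda\le(1-a_0\lambda)\,\mathbb E|\theta_n|^2+C_*\lambda .$$
Hence, with a larger constant, $W_2(\mu_n,\pi)\le e^{-a_0\lambda n/2}\|\theta_0\|_2+C_*$. Since $1\le\lambda/\lambda_*$, this implies (2.3).

**The setting of [ZADS].** By (1.2),
$$|H(\theta,x)|\le L_1\eta(x)|\theta|+L_2(\eta(x)+\eta(0))|x|+|H(0,0)| .$$
So the hypotheses of the corollary hold with $A_1=L_1\|\eta(X)\|_4$ and a finite $A_0$. Their definition of $\lambda_{\max}$ gives
$$\lambda_{\max}\le\frac{a_0}{16(1+L_1)^2\|1+\eta(X)\|_4^2}\le\frac{a_0}{2A_1^2}.\qquad∎$$

## 7. Proof of Proposition 3

The recursion is linear. So $\mu_n$ converges in $W_2$ to the law $\mu_\infty$ of
$$\theta_\infty=\sum_{i\ge0}(1-h)^i\big(\sqrt{2h}\,\xi_{i+1}-hX_{i+1}\big).$$

**(a)** The law $\mu_\infty$ is a centred Gaussian with independent coordinates. Each coordinate has standard deviation at least $\sqrt{2/(2-h)}\ge1+h/4$. The first has standard deviation $\sqrt{(2+hv)/(2-h)}\ge1+hv/5$. Testing against the 1-Lipschitz functions $|\theta|$ and $|\langle\theta,e_1\rangle|$ gives $W_1\ge ch\sqrt d$ and $W_1\ge chv$, respectively.

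**(b)** Let $h\le\frac12$ and $R=\sqrt{6\log(1/h)}$. There are between $1/(2h)$ and $1/h$ indices $i$ with $0\le i\le1/(2h)$. For each of them $(1-h)^i\ge\frac12$, so
$$\mathbb P\big(h(1-h)^i|X_{i+1}|>2R\big)\ge(h/(4R))^p .$$
These events are independent. Hence at least one of them occurs with probability at least $ch^{p-1}R^{-p}$.

For independent symmetric summands $Z_i$, Lévy's inequality states that $\mathbb P(\max_i|Z_i|>u)\le2\,\mathbb P(|\sum_iZ_i|>u)$. Therefore, with a smaller $c$,
$$\mathbb P(|\theta_\infty|>2R)\ge ch^{p-1}R^{-p}.$$

The function $f(\theta)=(|\theta|-R)_+$ is 1-Lipschitz. It satisfies $\mu_\infty(f^2)\ge ch^{p-1}R^{2-p}$ and $\pi(f^2)\le e^{-R^2/2}=h^3$. As in (5.4),
$$W_2(\mu_\infty,\pi)\ge\|f\|_{L^2(\mu_\infty)}-\|f\|_{L^2(\pi)}\ge c\,h^{(p-1)/2}R^{1-p/2}-h^{3/2}.$$
Since $p<3$, the last term is negligible for small $h$. ∎

## References

[AC] J. Altschuler, S. Chewi. Shifted composition III: local error framework for KL divergence. arXiv:2412.17997.

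[AGS] L. Ambrosio, N. Gigli, G. Savaré. *Gradient Flows in Metric Spaces and in the Space of Probability Measures.* 2nd ed., Birkhäuser, 2008.

[ATW] M. Arnaudon, A. Thalmaier, F.-Y. Wang. Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below. *Bull. Sci. Math.* 130 (2006).

[BGL] D. Bakry, I. Gentil, M. Ledoux. *Analysis and Geometry of Markov Diffusion Operators.* Springer, 2014.

[BoGL] S. Bobkov, I. Gentil, M. Ledoux. Hypercontractivity of Hamilton–Jacobi equations. *J. Math. Pures Appl.* 80 (2001).

[CGW] P. Cattiaux, A. Guillin, L. Wu. A note on Talagrand's transportation inequality and logarithmic Sobolev inequality. *Probab. Theory Related Fields* 148 (2010).

[DNR] A. Das, D. Nagaraj, A. Raj. Utilising the CLT structure in stochastic gradient based sampling: improved analysis and faster algorithms. arXiv:2206.03792.

[EL] K. D. Elworthy, X.-M. Li. Formulae for the derivatives of heat semigroups. *J. Funct. Anal.* 125 (1994).

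[FPS] H. Föllmer, P. Protter, A. Shiryaev. Quadratic covariation and an extension of Itô's formula. *Bernoulli* 1 (1995).

[Le] J. Lehec. Representation formula for the entropy and functional inequalities. *Ann. Inst. H. Poincaré Probab. Statist.* 49 (2013).

[LW] L. Li, Y. Wang. A sharp uniform-in-time error estimate for stochastic gradient Langevin dynamics. arXiv:2207.09304.

[LZ] T. Lyons, W. Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. *Astérisque* 157–158 (1988).

[MFWB] W. Mou, N. Flammarion, M. Wainwright, P. Bartlett. Improved bounds for discretization of Langevin diffusions: near-optimal rates without convexity. *Bernoulli* 28 (2022).

[OV] F. Otto, C. Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. *J. Funct. Anal.* 173 (2000).

[PaW] D. Paulin, P. A. Whalley. Theoretical guarantees for stochastic gradient Langevin dynamics. arXiv:2610.01651.

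[PeW] F. Pedrotti, P. A. Whalley. Wasserstein mixing time of the unadjusted Langevin algorithm. arXiv:2608.02430.

[VW] S. Vempala, A. Wibisono. Rapid convergence of the unadjusted Langevin algorithm: isoperimetry suffices. arXiv:1903.08568.

[Wa] F.-Y. Wang. Logarithmic Sobolev inequalities on noncompact Riemannian manifolds. *Probab. Theory Related Fields* 109 (1997).

[XR] Y. Xiong, V. Rao. Wasserstein bounds for Euler and randomized midpoint Langevin sampling with noisy gradients. arXiv:2610.37858.

[ZADS] Y. Zhang, Ö. D. Akyildiz, T. Damoulas, S. Sabanis. Nonasymptotic estimates for stochastic gradient Langevin dynamics under local conditions in nonconvex optimization. *Appl. Math. Optim.* 87 (2023); arXiv:1910.02008.

[ZC] Y. Zhou, Z. Chen. RELTA-SGLD: relative-growth localized taming for nonconvex stochastic-gradient Langevin learning. arXiv:2607.19544.
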